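\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\LK}{\Lambda^{\mathrm K}}
\newcommand{\LW}{\Lambda^{\mathrm W}}

\title[Nonlinear coefficients of the JMGT equation]{A short proof of uniqueness for the nonlinear coefficients of the JMGT equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35L05}
\keywords{Jordan--Moore--Gibson--Thompson equation, Dirichlet-to-Neumann map, Gaussian beams, progressing waves, Volterra inequality}

\begin{document}
\begin{abstract}
Qiu, Xu, Ye and Zhou proved that the Dirichlet-to-Neumann map of the Jordan--Moore--Gibson--Thompson equation determines its Westervelt-type and Kuznetsov-type nonlinear coefficients, in Euclidean domains and on three-dimensional manifolds with a convex foliation. We give a short proof of these theorems in which no ray transform is inverted. Two Gaussian beams of lowest order concentrate the second order linearization on one geodesic normal to the boundary. A pulse with a sharp front then turns the resulting identity into a Volterra inequality along that geodesic. The argument works in every dimension and needs no convexity.
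\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the Problem}
The Jordan--Moore--Gibson--Thompson (JMGT) equation describes intense sound in a thermally relaxing medium. This paper concerns the recovery of its nonlinear coefficients from measurements on the boundary.

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary, for example the closure of a smooth bounded Euclidean domain. Write $\cM=[0,T]\times M$ and $\Gamma=[0,T]\times\partial M$. Given $\alpha,b,c\in C^\infty(M)$ with $b>0$, put
\[
P=\partial_t^3+\alpha\partial_t^2-b\Delta_g\partial_t-c^2\Delta_g .
\]
The Kuznetsov-type and Westervelt-type equations in $\cM$ are
\begin{align}
Pu&=\partial_t\big(\beta(\partial_tu)^2+\kappa|\nabla_gu|_g^2\big),\label{K}\\
Pu&=\partial_t^2(\beta u^2).\label{W}
\end{align}
Both are supplemented by $u=f$ on $\Gamma$ and $u=\partial_tu=\partial_t^2u=0$ at $t=0$. A solution is a function in $C^2(\cM)$ satisfying the equation in the sense of distributions. As in \cite{QXYZ}, all nonlinear coefficients are real, belong to $C^m(M)$ for a fixed integer $m>n+1$, and vanish on $\partial M$. The Dirichlet-to-Neumann (DtN) map
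\[
f\longmapsto(b\,\partial_\nu\partial_tu+c^2\partial_\nu u)|_\Gamma
\]
is denoted by $\LK_{\beta,\kappa}$ for \eqref{K} and by $\LW_\beta$ for \eqref{W}.

From now on, distances, geodesics, the gradient $\nabla$ and the complex-bilinear product $\langle\cdot,\cdot\rangle$ refer to the travel time metric $b^{-1}g$. We set
\[
r(x)=\operatorname{dist}(x,\partial M),\qquad R=\max_Mr .
\]
We extend $g,\alpha,b,c$ smoothly, with $b>0$, to a closed manifold $\widetilde M\supset M$. For $y\in\partial M$, let $\sigma_y:\mathbb R\to\widetilde M$ be the unit speed geodesic that starts at $y$ in the inward normal direction.

\subsection{Main Results}
Let $\mathcal F$ be the space of real $f\in C^\infty(\Gamma)$ that vanish near $t=0$. Only small multiples of such data will be used.

\begin{proposition}\label{wp}
For $f\in\mathcal F$ and sufficiently small $\epsilon$, each of \eqref{K} and \eqref{W} has exactly one solution with boundary value $\epsilon f$.
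\end{proposition}

We call two DtN maps equal if, for each $f\in\mathcal F$, they agree on $\epsilon f$ for all sufficiently small $\epsilon$.

\begin{theorem}\label{thmW}
If $T>2R$ and $\LW_{\beta_1}=\LW_{\beta_2}$, then $\beta_1=\beta_2$ in $M$.
\end{theorem}

To separate two coefficients we use the following condition, which does not depend on the choice of $\widetilde M$.

\smallskip
\noindent\textbf{Exit Assumption.} For every $y\in\partial M$ there is $\tau\in(0,T)$ with $\sigma_y(\tau)\notin M$.
\smallskip

This assumption implies $T>2R$. Indeed, if $y$ is a boundary point nearest to $x$, then $\sigma_y$ reaches $x$ at time $r(x)$ and stays in $M$ for a further time $r(x)$. Hence $\tau>2r(x)$.

\begin{theorem}\label{thmK}
If the Exit Assumption holds and $\LK_{\beta_1,\kappa_1}=\LK_{\beta_2,\kappa_2}$, then $\beta_1=\beta_2$ and $\kappa_1=\kappa_2$ in $M$.
\end{theorem}

\begin{remark}
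These results contain all three uniqueness theorems of \cite{QXYZ}. In Theorem 1.3 there, $M=\overline\Omega\subset\mathbb R^n$, the linear coefficients are constant, and $\sqrt b\,T>\operatorname{diam}\Omega$. In Theorems 1.4 and 1.5 there, $T$ exceeds the supremum of the lengths of geodesics in $M$. In each case $M$ contains no geodesic of length $T$, so the Exit Assumption holds. The data $\epsilon f$ are admissible in \cite{QXYZ}, and the solutions considered there are $C^2$. We do not need the remaining hypotheses of those theorems: $\alpha>c^2/b$ in the Euclidean case, and $n=3$, strict convexity and the foliation condition on manifolds.
\end{remark}

\subsection{Previous Literature and Related Works}
Higher order linearization originates with Kurylev, Lassas and Uhlmann \cite{KLU}. For the Westervelt equation, Acosta, Uhlmann and Zhai \cite{AUZ} combined it with Gaussian beams to obtain a weighted ray transform of the coefficient. Uhlmann and Zhang \cite{UZ} treated that equation without a foliation condition by studying multiple wave interactions. For the JMGT equation, Fu, Yao and Yu \cite{FYY} recovered a Westervelt-type coefficient in the Euclidean setting.

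The closest work is that of Qiu, Xu, Ye and Zhou \cite{QXYZ}, whose theorems we reprove and whose integral identity we use in an equivalent form. They insert three waves of frequencies $\lambda,\lambda,-2\lambda$ and, in the Kuznetsov case, expand to two orders. On manifolds this requires Gaussian beams of high order. They conclude with the injectivity theorems of Novikov \cite{Nov} and of Paternain, Salo, Uhlmann and Zhou \cite{PSUZ}. The later papers \cite{QXYZ2,FQZZ} also recover linear coefficients, on simple manifolds and under the foliation condition respectively.

We use the frequencies $\lambda,-\lambda,0$ instead. Only two of the waves oscillate, so energy estimates and leading terms suffice. The third wave remains free. We take it to be a pulse that meets the ray head-on, and finite speed of propagation makes the identity triangular. To our knowledge this combination is new, but its ingredients are not. The generation of a low frequency field by a high frequency beam is the principle of Westervelt's parametric array \cite{Wes}. It appears as the zeroth harmonic in the work of S\'a Barreto and Stefanov \cite{SS}, who recover the nonlinearity from other harmonics. Progressing wave expansions are classical \cite{CH}, and so are Volterra arguments along a wave front in one-dimensional inverse problems \cite{Rom}. Writing $P$ as a wave operator with memory follows Bucci and Pandolfi \cite{BP}.

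Besides basic properties of Sobolev spaces, we quote three textbook facts, each stated where it is used: solvability of the Dirichlet problem for the wave equation, boundary normal coordinates, and the existence of a Gaussian beam phase. Section \ref{s2} treats the forward problem and the integral identity. Sections \ref{s3} and \ref{s4} construct the pulses and the beams. The theorems are proved in Section \ref{s5}, and Section \ref{s6} lists some remaining questions.

\section{Local Well-Posedness and Second Order Linearization}\label{s2}

\subsection{The linear equation}
Put $\omega=c^2/b$, $\gamma=\alpha-\omega$, $\Box=\partial_t^2-b\Delta_g$ and $d\mu=b^{-1}dV_g$. Define
\[
Ju(t,x)=\int_0^te^{-\omega(x)(t-t')}u(t',x)\,dt',\qquad S=I-\omega J,\qquad
L=\Box+\gamma\partial_t-\gamma\omega+\gamma\omega^2J .
\]
The operator $J$ inverts $\partial_t+\omega$ with zero initial value, and
\begin{equation}\label{factor}
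(\partial_t+\omega)L=(\partial_t+\omega)\Box+\gamma\partial_t^2=P,\qquad(\partial_t+\omega)S=\partial_t .
\end{equation}
Let $E^k$ consist of those $u\in\bigcap_{j=0}^kC^j([0,T];H^{k-j}(M))$ with $\partial_t^ju|_{t=0}=0$ for $j\le k$. Write $\|u\|_{k,t}$ for the natural norm taken over $[0,t]$. Since $m>n+1$, the space $E^m$ is an algebra contained in $C^2(\cM)$.

We use the following classical fact \cite{LLT}, \cite[Section 2.3]{KKL}. For $F\in E^k$, $k\ge0$, the problem $\Box u=F$, $u|_\Gamma=0$ has a unique solution $u=G_0F\in E^{k+1}$, and
\begin{equation}\label{energy}
\|u\|_{k+1,t}\le C_k\int_0^t\|F\|_{k,t'}\,dt' .
\end{equation}

\begin{lemma}\label{linear}
There is an operator $G$, bounded from $E^k$ to $E^{k+1}$ for every $k\ge0$, such that $LGF=F$ and $GF|_\Gamma=0$. If $\psi:M\to\mathbb R$ is $1$-Lipschitz and $F\in E^1$ vanishes for $t<\psi(x)$, then so does $GF$.
\end{lemma}

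\begin{proof}
The operator $B=L-\Box$ satisfies $\|Bu\|_{k,t}\le C\|u\|_{k+1,t}$. By \eqref{energy}, the $j$th term of $G=\sum_{j\ge0}(-G_0B)^jG_0$ has norm at most $(CT)^{j+1}/(j+1)!$. This gives the first assertion.

Since $B$ preserves vanishing for $t<\psi(x)$, it suffices to prove the second assertion for $u=G_0F$. For $\lambda>0$, integration by parts and $|\nabla\psi|\le1$ give
\[
\frac d{dt}\int_Me^{2\lambda(\psi-t)}\big(|u_t|^2+|\nabla u|^2\big)\,d\mu
\le2\int_Me^{2\lambda(\psi-t)}|u_tF|\,d\mu\le2\int_M|u_tF|\,d\mu .
\]
The weighted energy therefore stays bounded as $\lambda\to\infty$, which forces $u=0$ for $t<\psi(x)$.
\end{proof}

A \emph{wave} will mean a complex function $u\in C^\infty(\cM)$ that vanishes near $t=0$ and solves $Pu=0$, or equivalently $Lu=0$. Complex conjugates and time derivatives of waves are waves. If $V$ is smooth and vanishes near $t=0$, then
\begin{equation}\label{correct}
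V-GLV=V-GJPV
\end{equation}
is a wave with the same boundary value as $V$.

\subsection{Proof of Proposition \ref{wp}}
Write $N(u,v)=\beta u_tv_t+b^{-1}\kappa\langle\nabla u,\nabla v\rangle$. By \eqref{factor}, equation \eqref{K} is equivalent to $Lu=SN(u,u)$. The difference $D$ of two solutions with the same data satisfies $\|\Box D\|_{0,t}\le C\|D\|_{1,t}$, so $D=0$ by \eqref{energy} and Gronwall's inequality.

Let $u$ be a real wave with boundary value $f$; one exists by \eqref{correct}. The bilinear map $GSN$ is bounded on $E^{m+1}$. For small $\epsilon$, the contraction principle thus gives a solution $u^\epsilon=O(\epsilon)$ of $u^\epsilon=\epsilon u+GSN(u^\epsilon,u^\epsilon)$ in $E^{m+1}$. It solves \eqref{K} with boundary value $\epsilon f$. Substituting the equation into itself gives
\begin{equation}\label{expand}
u^\epsilon=\epsilon u+\epsilon^2GSN(u,u)+O(\epsilon^3)\quad\text{in }E^{m+1}.
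\end{equation}

Finally, a function solves \eqref{W} exactly when its time primitive vanishing at $t=0$ solves \eqref{K} with $\kappa=0$. This gives existence and uniqueness for \eqref{W}, together with
\begin{equation}\label{WK}
\LK_{\beta,0}(\epsilon f)(t)=\int_0^t\LW_\beta(\epsilon\partial_tf)(t')\,dt' .
\end{equation}
This completes the proof.\qed

\subsection{Second Order Linearization}
\begin{lemma}\label{identity}
Suppose that $\LK_{\beta_1,\kappa_1}=\LK_{\beta_2,\kappa_2}$, and form $N$ with $\beta=\beta_1-\beta_2$ and $\kappa=\kappa_1-\kappa_2$. Then all waves $u_0,u_1,u_2$ satisfy
\begin{equation}\label{id}
\int_0^T\!\!\int_MN(u_1,u_2)(t,x)\,(Su_0)(T-t,x)\,d\mu\,dt=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a real wave. The DtN map returns $b(\partial_t+\omega)\partial_\nu u^\epsilon$, which determines $\partial_\nu u^\epsilon$. Comparing the terms of order $\epsilon^2$ in \eqref{expand} for the two pairs of coefficients, we see that $w=GSN(u,u)$ has $w=\partial_\nu w=0$ on $\Gamma$.

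Consider the pairing $[p,q]=\int_0^T\int_Mp(t,x)q(T-t,x)\,d\mu\,dt$. The operators $J$ and $S$ are symmetric for it, and so is $\partial_t$ on functions vanishing at $t=0$. Green's formula for $b\Delta_g$ then yields
\[
[N(u,u),Su_0]=[Lw,u_0]=[w,Lu_0]=0 .
\]
Polarization and complex bilinearity give \eqref{id}.
\end{proof}

\section{Progressing Wave Solutions}\label{s3}

Fix an interior point $x_0$, a boundary point $y_0$ nearest to it, and a number $0<\ell<r(x_0)$. Put $\sigma=\sigma_{y_0}$, so that $r(\sigma(s))=s$ for $0\le s\le r(x_0)$. The segment $\sigma([0,\ell])$ stops short of the cut locus of $\partial M$. It therefore has a neighborhood $[0,\ell')\times Y$, with $\ell'>\ell$ and $Y\subset\partial M$ open, on which the boundary normal coordinates $(r,y)$ are smooth and $\nabla r=\partial_r$; see \cite[Section 2.1]{KKL}.

\begin{lemma}\label{pulse}
There are a positive $a\in C^\infty([0,\ell])$ and a constant $C$ with the following property. For every $t_0\ge0$ and every $h\in C_c^\infty((t_0,\infty))$ with $\|h\|_{L^1}=1$, there is a wave $v$ such that
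\begin{alignat}{2}
v(t,x)&=0&\quad&\text{for }t\le t_0+r(x),\label{front}\\
|v(t,\sigma(s))-a(s)h(t-s)|&\le C&\quad&\text{for }0\le s\le\ell,\ t+s\le t_0+2\ell.\label{tail}
\end{alignat}
Both statements also hold with $Sv$ in place of $v$.
\end{lemma}

\begin{proof}
For a function $p=p(x)$ in the coordinate neighborhood, \eqref{factor} and $|\nabla r|=1$ give
\[
P\big(h(t-r)p\big)=h''\,\mathcal T_0p+h'\,\mathcal T_1p+h\,\mathcal T_2p,\qquad
\mathcal T_0=2\partial_r+b\Delta_gr+\gamma,
\]
where $\mathcal T_1,\mathcal T_2$ are differential operators in $x$ that do not depend on $h$. Choose a real $\chi\in C_c^\infty(Y)$ with $\chi(y_0)=1$. Starting from $a_{-2}=a_{-1}=0$, solve successively the ordinary differential equations in $r$
\[
\mathcal T_0a_k+\mathcal T_1a_{k-1}+\mathcal T_2a_{k-2}=0,\qquad0\le k\le m+2,
\]
with $a_0=\chi$ and $a_k=0$ ($k\ge1$) at $r=0$. Every $a_k$ is supported in $\{y\in\operatorname{supp}\chi\}$, and $a(s)=a_0(\sigma(s))$ is positive.

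Let $h_0=h$ and $h_{k+1}(t)=\int_0^th_k$. For $k\ge1$ we have $|h_k|\le T^{k-1}$ on $(-\infty,T]$. The sum $V_0=\sum_{k=0}^{m+2}h_k(t-r)a_k$ satisfies
\[
PV_0=h_{m+1}(t-r)\,(\mathcal T_1a_{m+2}+\mathcal T_2a_{m+1})+h_{m+2}(t-r)\,\mathcal T_2a_{m+2}.
\]
Take a smooth cutoff $\eta(r)$, equal to $1$ on $[0,\ell]$ and to $0$ near $\ell'$, and extend $V=\eta V_0$ by zero. Then $PV=\eta PV_0+F$. Here $\eta PV_0$ is bounded in $C^m(\cM)$ independently of $h$ and $t_0$, and $F$ is supported where $r\ge\ell$ and $t\ge t_0+r$. By \eqref{correct},
\[
v=V-GJ(\eta PV_0)-GJF
\]
is a wave. Lemma \ref{linear} with $\psi=t_0+r$ gives \eqref{front}. The same lemma with $\psi=t_0+2\ell-r$ shows that $GJF=0$ for $t+r\le t_0+2\ell$. The term $GJ(\eta PV_0)$ and the terms of $V$ with $k\ge1$ are uniformly bounded, which proves \eqref{tail}.

Finally, $Jv$ satisfies \eqref{front}, and integrating \eqref{tail} in time bounds $Jv$ in the same region. Hence both statements pass to $Sv=v-\omega Jv$, with a larger $C$.
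\end{proof}

The next lemma takes the place of ray transform inversion. Fix $\tau\in[2\ell,T]$, and let $\mathcal V$ be the set of waves that vanish for $t\le\tau-2\ell+r(x)$. If $\ell\le s\le\tau$ and $\sigma(s)\in M$, the triangle inequality gives $r(\sigma(s))\ge2\ell-s$. Consequently, for $v\in\mathcal V$,
\begin{equation}\label{deep}
v,\ v_t,\ \nabla v,\ Sv\quad\text{vanish at }(\tau-s,\sigma(s))\text{ for all such }s.
\end{equation}

\begin{lemma}\label{volterra}
Let $p\in C([0,\ell])$ satisfy $\int_0^\ell p(s)\,v(\tau-s,\sigma(s))\,ds=0$ for every $v\in\mathcal V$. Then $p=0$. The same is true with $Sv$ in place of $v$ in the integral.
\end{lemma}

\begin{proof}
Let $0<s_0<\ell$ and $t_0=\tau-2s_0$. Take $h\ge0$ with integral $1$ and support in $(t_0,t_0+\delta)$. The wave $v$ of Lemma \ref{pulse} belongs to $\mathcal V$. At the points $(\tau-s,\sigma(s))$, $0\le s\le\ell$, it obeys \eqref{tail}, and by \eqref{front} it vanishes when $s\ge s_0$. Hence
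\[
\Big|\int_0^{s_0}p(s)a(s)h(\tau-2s)\,ds\Big|\le C\int_0^{s_0}|p(s)|\,ds .
\]
Letting $\delta\to0$ gives
\[
\tfrac12a(s_0)|p(s_0)|\le C\int_0^{s_0}|p(s)|\,ds,\qquad0<s_0<\ell,
\]
and Gronwall's inequality shows that $p=0$. The proof for $Sv$ is identical.
\end{proof}

\section{Gaussian Beam Solutions}\label{s4}

Write $\partial u=(u_t,\nabla u)$ and $Q(u,v)=u_tv_t-\langle\nabla u,\nabla v\rangle$. Let $\zeta:[0,T]\to\widetilde M$ be a unit speed geodesic. We call $\{(t,\zeta(t))\}$ its \emph{ray} and set $\rho(t,x)=\operatorname{dist}(x,\zeta(t))$. A \emph{phase} for $\zeta$ is a smooth complex function $\varphi$, defined near the ray, such that for some $c_0>0$
\[
\varphi=0,\ \ \varphi_t=-1,\ \ \nabla\varphi=\dot\zeta\ \text{ on the ray},\qquad
\operatorname{Im}\varphi\ge c_0\rho^2,\qquad Q(\varphi,\varphi)=O(\rho^3).
\]
Every geodesic has a phase, whether or not it has conjugate points. This is the standard Riccati construction; see \cite{Ral} or \cite[Section 2.4]{KKL}.

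We need two consequences of the definition. First, on the ray,
\begin{equation}\label{tangent}
Q(\varphi,v)=-\frac d{dt}\,v(t,\zeta(t)).
\end{equation}
Second, if $F$ is continuous and compactly supported in the domain of $\varphi$, the substitution $x=\exp_{\zeta(t)}(\lambda^{-1/2}z)$ and dominated convergence give
\begin{equation}\label{conc}
\lim_{\lambda\to\infty}\lambda^{n/2}\int_0^T\!\!\int_{\widetilde M}e^{-2\lambda\operatorname{Im}\varphi}F\,d\mu\,dt=\int_0^T\theta(t)F(t,\zeta(t))\,dt .
\end{equation}
The weight $\theta$ is the Gaussian integral associated with the spatial Hessian of $\operatorname{Im}\varphi$, so it is smooth and positive.

\begin{lemma}\label{beam}
Let $\varphi$ be a phase for $\zeta$, and suppose $\zeta(0)\notin M$. There are waves $u_\lambda$ and a smooth function $A$, supported near the ray and nowhere zero on it, such that with $e_\lambda=\lambda^{n/4}e^{i\lambda\varphi}A$,
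\[
u_\lambda\to0\quad\text{and}\quad\partial u_\lambda-e_\lambda\,\partial\varphi\to0\qquad\text{in }L^2(\cM)\text{ as }\lambda\to\infty .
\]
Moreover, $e_\lambda$ is bounded in $L^2(\cM)$.
\end{lemma}

\begin{proof}
By \eqref{tangent}, the equation $2Q(\varphi,A)+(\Box\varphi+\gamma\varphi_t)A=0$ on the ray is a homogeneous linear ordinary differential equation. Extend a nonzero solution to a smooth function $A$ supported so close to the ray that $A$ vanishes on $M$ near $t=0$. For $V=(i\lambda)^{-1}e_\lambda$ we have
\begin{align*}
(\Box+\gamma\partial_t)V&=\lambda^{n/4}e^{i\lambda\varphi}\Big(i\lambda Q(\varphi,\varphi)A+2Q(\varphi,A)+(\Box\varphi+\gamma\varphi_t)A+O(\lambda^{-1})\Big)\\
&=\lambda^{n/4}e^{i\lambda\varphi}\,O(\lambda\rho^3+\rho+\lambda^{-1}).
\end{align*}
The $L^2(M)$ norm of $\lambda^{n/4}\rho^je^{-c_0\lambda\rho^2}$ is $O(\lambda^{-j/2})$, uniformly in $t$. Thus, in $E^0$, the right side is $O(\lambda^{-1/2})$, while $e_\lambda=O(1)$ and both $V$ and $\partial V-e_\lambda\partial\varphi$ are $O(\lambda^{-1})$. The remaining terms of $L$ are bounded operators on $E^0$, so $GLV=O(\lambda^{-1/2})$ in $E^1$. Take $u_\lambda=V-GLV$.
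\end{proof}

\section{Proofs of the Main Theorems}\label{s5}

Assume that $T>2R$ and $\LK_{\beta_1,\kappa_1}=\LK_{\beta_2,\kappa_2}$. Extend $\beta=\beta_1-\beta_2$ and $\kappa=\kappa_1-\kappa_2$ by zero to $\widetilde M$. They remain continuous, because they vanish on $\partial M$.

Fix $x_0,\sigma,\ell$ as in Section \ref{s3}, and a time $\tau\in[2r(x_0),T)$. Equal DtN maps stay equal when $T$ is decreased. While treating this point $x_0$, we may therefore take $T$ so close to $\tau$ that $\sigma(s)\notin M$ for $\tau-T\le s<0$. The geodesic
\[
\zeta(t)=\sigma(t+\tau-T),\qquad0\le t\le T,
\]
then starts outside $M$. Choose a phase $\varphi$ for $\zeta$, and let $A,e_\lambda,u_\lambda$ be given by Lemma \ref{beam}.

\subsection{Proof of Theorem \ref{thmW}}
We first show that
\begin{equation}\label{first}
\beta+\kappa/b=0\quad\text{in }M.
\end{equation}
In \eqref{id} take $u_1=u_\lambda$, $u_2=\overline{u_\lambda}$ and $u_0=v\in\mathcal V$. By Lemma \ref{beam},
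\[
N(u_\lambda,\overline{u_\lambda})=|e_\lambda|^2N(\varphi,\overline\varphi)+o(1)\quad\text{in }L^1(\cM),
\]
and $N(\varphi,\overline\varphi)=\beta+\kappa/b$ on the ray. Let $\lambda\to\infty$ using \eqref{conc}, and substitute $s=t+\tau-T$. The values $s<0$ do not contribute, and by \eqref{deep} neither do the values $s\ge\ell$. We obtain
\[
\int_0^\ell\theta_1(s)\,(\beta+\kappa/b)(\sigma(s))\,(Sv)(\tau-s,\sigma(s))\,ds=0\qquad\text{for all }v\in\mathcal V,
\]
where $\theta_1=\theta|A|^2>0$. Lemma \ref{volterra} gives $\beta+\kappa/b=0$ on $\sigma([0,\ell])$. Letting $\ell\uparrow r(x_0)$ gives the same at $x_0$. Since $x_0$ was arbitrary, \eqref{first} follows.

If $\LW_{\beta_1}=\LW_{\beta_2}$, then $\LK_{\beta_1,0}=\LK_{\beta_2,0}$ by \eqref{WK}. In this case \eqref{first} says that $\beta_1=\beta_2$.\qed

\subsection{Proof of Theorem \ref{thmK}}
The Exit Assumption implies $T>2R$, so \eqref{first} holds and $N=\beta Q$. It also lets us choose $\tau$ in the setup above with $\sigma(\tau)\notin M$. The reversed geodesic $\check\zeta(t)=\zeta(T-t)=\sigma(\tau-t)$ then starts outside $M$ as well, and
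\[
\check\varphi(t,x)=-\overline{\varphi(T-t,x)}
\]
is a phase for it. Let $\check A,\check e_\lambda,\check u_\lambda$ be the corresponding objects from Lemma \ref{beam}.

In \eqref{id} take $u_1=\check u_\lambda$, $u_2=v\in\mathcal V$ and $u_0=\partial_tu_\lambda$. Since $J\partial_tu_\lambda=Su_\lambda\to0$, we have in $L^2(\cM)$
\[
Su_0=\partial_tu_\lambda-\omega Su_\lambda=e_\lambda\varphi_t+o(1),\qquad
Q(\check u_\lambda,v)=\check e_\lambda\,Q(\check\varphi,v)+o(1).
\]
The oscillations cancel in the product:
\[
\check e_\lambda(t,x)\,e_\lambda(T-t,x)=\lambda^{n/2}e^{-2\lambda\operatorname{Im}\check\varphi(t,x)}\check A(t,x)\,A(T-t,x).
\]
Apply \eqref{conc} and \eqref{tangent} to $\check\varphi$, substitute $s=\tau-t$, and use \eqref{deep} as before. The result is
\[
\int_0^\ell\theta_2(s)\,\beta(\sigma(s))\,\frac d{ds}\big[v(\tau-s,\sigma(s))\big]\,ds=0\qquad\text{for all }v\in\mathcal V,
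\]
where $\theta_2$ is smooth, nowhere zero and independent of $v$.

Now integrate by parts. There are no endpoint terms, because $\beta(\sigma(0))=0$ and $v(\tau-\ell,\sigma(\ell))=0$. Lemma \ref{volterra}, applied to the derivative of $\theta_2(s)\beta(\sigma(s))$, shows that this product is constant on $[0,\ell]$. It vanishes at $s=0$, so $\beta=0$ on $\sigma([0,\ell])$. Letting $\ell\uparrow r(x_0)$ gives $\beta(x_0)=0$. Hence $\beta=0$ in $M$, and then $\kappa=0$ by \eqref{first}.\qed

\section{Conclusion and future work}\label{s6}
The nonlinear coefficients are recovered one normal geodesic at a time, by Gronwall's inequality. For the Westervelt coefficient and for $\beta+\kappa/b$, the observation time need only allow a signal to reach the deepest point of $M$ and return. The Exit Assumption enters once, to provide the reversed beam when the difference of the nonlinearities is the null form $\beta Q$. We have not shown that it can be replaced by $T>2R$ in Theorem \ref{thmK}. Stability estimates and time-dependent coefficients are also not addressed here.

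\begin{thebibliography}{99}
\bibitem{AUZ} S. Acosta, G. Uhlmann and J. Zhai, \emph{Nonlinear ultrasound imaging modeled by a Westervelt equation}, SIAM J. Appl. Math. \textbf{82} (2022), 408--426.
\bibitem{BP} F. Bucci and L. Pandolfi, \emph{On the regularity of solutions to the Moore--Gibson--Thompson equation: a perspective via wave equations with memory}, J. Evol. Equ. \textbf{20} (2020), 837--867.
\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics, Vol. II}, Interscience, 1962.
\bibitem{FQZZ} S.-R. Fu, D. Qiu, T. Zheng and T. Zhou, \emph{Stable determination of coefficients for the nonlinear third-order acoustic equations}, arXiv:2609.12974.
\bibitem{FYY} S.-R. Fu, P.-F. Yao and Y. Yu, \emph{Inverse problem of recovering a time-dependent nonlinearity appearing in third-order nonlinear acoustic equations}, Inverse Problems \textbf{40} (2024).
\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.
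\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. \textbf{212} (2018), 781--857.
\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, \emph{Non homogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. \textbf{65} (1986), 149--192.
\bibitem{Nov} R. G. Novikov, \emph{An inversion formula for the attenuated X-ray transformation}, Ark. Mat. \textbf{40} (2002), 145--167.
\bibitem{PSUZ} G. P. Paternain, M. Salo, G. Uhlmann and H. Zhou, \emph{The geodesic X-ray transform with matrix weights}, Amer. J. Math. \textbf{141} (2019), 1707--1750.
\bibitem{QXYZ} D. Qiu, X. Xu, Y. Ye and T. Zhou, \emph{Inverse boundary value problems of determining nonlinear coefficients for the JMGT equation}, arXiv:2603.14194.
\bibitem{QXYZ2} D. Qiu, X. Xu, Y. Ye and T. Zhou, \emph{Gauge symmetry and uniqueness in inverse problems for the JMGT equation}, arXiv:2604.28023.
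\bibitem{Ral} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, in: Studies in Partial Differential Equations, MAA Stud. Math. \textbf{23}, 1982, 206--248.
\bibitem{Rom} V. G. Romanov, \emph{Inverse Problems of Mathematical Physics}, VNU Science Press, 1987.
\bibitem{SS} A. S\'a Barreto and P. Stefanov, \emph{Recovery of a general nonlinearity in the semilinear wave equation}, arXiv:2107.08513.
\bibitem{UZ} G. Uhlmann and Y. Zhang, \emph{An inverse boundary value problem arising in nonlinear acoustics}, SIAM J. Math. Anal. \textbf{55} (2023), 1364--1404.
\bibitem{Wes} P. J. Westervelt, \emph{Parametric acoustic array}, J. Acoust. Soc. Amer. \textbf{35} (1963), 535--537.
\end{thebibliography}
\end{document}
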